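\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{enumitem}

\DeclareMathOperator{\el}{el}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Exact rates of memory loss]{Exact rates of memory loss for nonstationary intermittent maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact order of memory loss for compositions of Liverani--Saussol--Vaienti maps along
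an arbitrary sequence of parameters $\gamma_k$ from a compact subset of $(0,\infty)$.
For densities of bounded variation it is the root $\xi_n$ of
$\xi^{\gamma_1}+\dots+\xi^{\gamma_n}=1$, and the upper bound extends to H\"older densities.
We also treat parameters which accumulate at zero. For a single map and Lipschitz densities
we obtain the sharp rate at every parameter, whether the invariant measure is finite or infinite.
\end{abstract}

\maketitle

\section{Introduction}

Let $T_1,T_2,\ldots$ be transformations of a measurable space, and write
$T_{1,n}=T_n\circ\dots\circ T_1$. Such a system usually has no equilibrium to converge to.
One asks instead how fast it \emph{loses memory}~\cite{OSY09}, that is, how fast the total variation
\[
    \bigl|(T_{1,n})_*(\mu-\mu')\bigr|
\]
decays for two initial probability measures $\mu$ and $\mu'$.

We study this question for the intermittent maps of Liverani, Saussol and Vaienti~\cite{LSV99},
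\begin{equation}\label{eq:LSV}
    T_k(x)=\begin{cases} x\bigl(1+(2x)^{\gamma_k}\bigr), & 0\le x\le 1/2,\\ 2x-1, & 1/2<x\le 1,\end{cases}
\end{equation}
with $\gamma_k>0$. The absolutely continuous invariant measure of $T_k$ is finite when $\gamma_k<1$
and infinite otherwise. The best available results are:
\begin{itemize}
    \item the bound $O(n^{-1/\gamma^*})$ for H\"older densities when $\sup_k\gamma_k\le\gamma^*<1$,
    by Korepanov and Lepp\"anen~\cite{KL21};
    \item its improvement to $O(n^{-1/\gamma})$ when, in addition, the indices with $\gamma_k\le\gamma$ have
    positive and nearly equal lower and upper densities, by the same authors~\cite{KL24};
    \item for a single map and $C^2$ densities, the sharp rate on certain very short intervals of
    parameters, some with infinite invariant measure, by Korepanov and Wei~\cite{KW26}.
\end{itemize}
Here we determine the rate for each individual sequence, and we do not require $\gamma_k<1$.

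Let $D_n$ be the supremum of $|(T_{1,n})_*(\mu-\mu')|$ over probability measures whose densities
$\rho,\rho'$ satisfy $\Var(\rho-\rho')\le1$, where $\Var$ is the variation on $[0,1]$.
Let $[0,x_n]$ be the set of points whose orbit lies in $[0,1/2]$ at times $0,\ldots,n-1$.
For $n\ge1$ define $\xi_n\in(0,1]$ by
\begin{equation}\label{eq:xi}
    \xi_n^{\gamma_1}+\dots+\xi_n^{\gamma_n}=1 .
\end{equation}
Throughout, $0<\gamma_*\le\gamma^*<\infty$ are arbitrary fixed numbers, and $a\asymp b$ means that
$a/b$ is bounded above and below by positive constants.

\begin{thm}\label{thm:exact}
    For every sequence of parameters, $D_n\ge x_n/3$. Further:
    \begin{enumerate}[label=(\alph*)]
        \item If $\gamma_k\in[\gamma_*,\gamma^*]$ for all $k$, then $D_n\asymp x_n\asymp\xi_n$,
        with constants which depend only on $\gamma_*$ and $\gamma^*$.
        \item If $\gamma_k\in(0,1]$ for all $k$, then $D_n\le12\,x_n$.
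        \item If $\gamma^*$ is large enough, then there is a sequence in $(0,\gamma^*]$ with
        $\limsup_n D_n/x_n=\infty$.
    \end{enumerate}
\end{thm}

So the natural guess that $D_n\asymp x_n$ for all bounded sequences is false.
The following upper bound does hold for all of them.

\begin{thm}\label{thm:upper}
    Suppose that $\gamma_k\in(0,\gamma^*]$ for all $k$. Define $\tilde\xi_n$ by~\eqref{eq:xi} with
    $\max\{\gamma_k,\gamma_*\}$ in place of $\gamma_k$. Let $\mu,\mu'$ be probability measures whose densities
    are H\"older or of bounded variation. Let $\nu$ be a probability measure whose density is decreasing and
    $O(x^{-\theta})$, where $0\le\theta<1$. Then, uniformly in the sequence:
    \begin{enumerate}[label=(\alph*)]
        \item $|(T_{1,n})_*(\mu-\nu)|=O(\tilde\xi_n^{\,1-\theta})$,
        \item $|(T_{1,n})_*(\mu-\mu')|=O(\tilde\xi_n)$.
    \end{enumerate}
\end{thm}

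\begin{rmk}\label{rmk:count}
    In Theorem~\ref{thm:upper} one is free to choose $\gamma_*$, and
    $\tilde\xi_n\le\#\{k\le n:\gamma_k\le\gamma_*\}^{-1/\gamma_*}$.
    The choice $\gamma_*=\gamma^*$ gives $\tilde\xi_n=n^{-1/\gamma^*}$.
\end{rmk}

The densities which realize $D_n$ may depend on $n$. For a fixed pair of smooth densities we prove:

\begin{thm}\label{thm:smooth}
    Suppose that $\gamma_k\in[\gamma_*,\gamma^*]$ for all $k$.
    \begin{enumerate}[label=(\alph*)]
        \item If $\sum_n\xi_n<\infty$, for instance if $\gamma^*<1$, then there are probability measures
        $\mu,\mu'$ with $C^\infty$ densities such that $|(T_{1,n})_*(\mu-\mu')|\asymp\xi_n$.
        \item If $\gamma_k=\gamma$ for all $k$, and $\mu,\mu'$ are probability measures with Lipschitz
        densities $\rho,\rho'$, then
        \[
            |(T_{1,n})_*(\mu-\mu')|\le C\Lip(\rho-\rho')\;
            n^{-1/\gamma}\,\frac{\sum_{j=1}^nj^{-2/\gamma}}{\sum_{j=1}^nj^{-1/\gamma}},
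        \]
        where $C$ depends only on $\gamma_*$ and $\gamma^*$. For each $\gamma$, some pair of distinct $C^\infty$
        densities satisfies the reverse inequality for all $n\ge1$, with another positive constant.
    \end{enumerate}
\end{thm}

Section~\ref{sec:discussion} relates these results to earlier work. In Section~\ref{sec:results} we give their
transfer operator versions, among them a nonstationary form of the upper bound in Theorem~\ref{thm:smooth}(b).
The proofs occupy Sections~\ref{sec:BV}, \ref{sec:Lip} and~\ref{sec:small}.

\section{Discussion}\label{sec:discussion}

\subsection{Theorems~\ref{thm:exact} and~\ref{thm:upper}}

Sharp rates for a single map with $\gamma<1$ are due to Gou\"ezel~\cite{G04}, and polynomial bounds for
sequences go back to Aimino, Hu, Nicol, T\"or\"ok and Vaienti~\cite{AHNTV15}.
Theorem~\ref{thm:upper} with $\theta=\gamma_*=\gamma^*<1$ gives~\cite[Theorem~1.1]{KL21}.
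By Remark~\ref{rmk:count}, the bound $O(n^{-1/\gamma^*})$ of that theorem holds for every finite $\gamma^*$.

The same remark shows that positive lower density of $\{k:\gamma_k\le\gamma\}$ is enough for both conclusions
of~\cite[Theorem~1.1]{KL24}. This answers the question in~\cite[Remark~1.4]{KL24}.
In fact, under the assumption of Theorem~\ref{thm:exact}(a), permuting $T_1,\ldots,T_n$ changes $D_n$ by at most
a constant factor.

For independent parameters, uniform on $[a,b]\subset(0,1)$, the bound $O(n^{-1/a+\delta})$ for every $\delta>0$ was
conjectured in~\cite{KL21} and proved in~\cite{KL24}. We obtain the exact order.
(For $b<1$, the tails $x_n$ in this example were studied by Bahsoun, Bose and Ruziboev~\cite{BBR19}.)

\begin{cor}
    Let $\gamma_k$ be independent and uniform on $[a,b]$, where $0<a<b<\infty$. Then almost surely
    $D_n\asymp(n^{-1}\log n)^{1/a}$ for $n\ge2$. H\"older densities lose memory at least this fast, and if $a<1$, then
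    the rate is attained by a pair of $C^\infty$ densities.
\end{cor}

\begin{proof}
    Fix $c>0$ and let $z_n=c\,(n^{-1}\log n)^{1/a}$. The sum $\sum_{k\le n}z_n^{\gamma_k}$ has terms of size
    $O(n^{-1}\log n)$, and its mean tends to $ac^a/(b-a)$. By the Chernoff bound and the Borel--Cantelli lemma,
    the sum has the same limit almost surely. Taking $c$ small and $c$ large, we get
    $\xi_n\asymp(n^{-1}\log n)^{1/a}$. Now apply Theorems~\ref{thm:exact}, \ref{thm:upper} and~\ref{thm:smooth}.
\end{proof}

\subsection{Theorem~\ref{thm:smooth}}

The rate in part~(b), which is $o(n^{-1/\gamma})$ for $\gamma\ge1$, was discovered by Korepanov and
Wei~\cite{KW26}, following the work of Chevyrev and Korepanov~\cite{CK25} on null recurrent Markov chains.
They prove it, with sharpness, for $C^2$ densities under a monotonicity condition on the invariant density.
They conjecture that this condition always holds. It has been verified by rigorous numerics~\cite{KWW26} for
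$1/\gamma$ in finitely many intervals of length $2\cdot10^{-51}$.
We obtain their rate for all $\gamma>0$ and all Lipschitz densities, without numerics.
We do not prove their condition: the invariant density plays no role in our argument.

\subsection{Method and scope}

The guiding idea comes from renewal theory. If the chance of renewal decreases with age, then the renewal
sequence is monotone, see Kaluza~\cite{K28} and Brown~\cite{B80}. The maps~\eqref{eq:LSV} have this property only
approximately, and most of our work goes into the errors.

We use the cones of Lasota and Yorke~\cite{LY82} and of~\cite{LSV99}. Coupling decreasing densities by
subtracting constants, as in Lemma~\ref{lem:rough}, is a familiar device, see for example~\cite{CL26}.
Lemma~\ref{lem:renewal} is in the spirit of Kesten's bound for subexponential distributions,
cf.~\cite[Lemma~A.1]{KW26}. For a single map, densities which are monotone relative to the invariant density
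are used in~\cite{T00,BGL18,KW26}. In Sections~\ref{sec:Lip} and~\ref{sec:small} we work relative to time dependent
references instead.

Our proofs rely on convexity of the branches. They do not cover the abstract systems of~\cite{KL21,KL24}, and
we do not revisit the moment bounds of~\cite{KL21}. We do not know how large $\gamma^*$ must be in
Theorem~\ref{thm:exact}(c), nor whether the bound in Theorem~\ref{thm:Lip}(a) below is attained for every sequence.

\section{Setup and results}\label{sec:results}

The words increasing and decreasing are meant in the weak sense. Integrals without limits are over $[0,1]$, and
$\bar f=f-\int f$. Unless stated otherwise, $\gamma_k\in(0,\gamma^*]$ for all $k$, and $C,c$ are positive
constants which depend only on $\gamma_*$ and $\gamma^*$.

\subsection{Inverse branches and cones}

For a positive locally Lipschitz function $f$ on $(0,1]$, let $\el f(x)=xf'(x)/f(x)$ be its \emph{elasticity}.
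Elasticities add under products, and $\el(f\circ g)=((\el f)\circ g)\,\el g$.
The elasticity of a sum is the average of the elasticities of its terms, weighted by the terms.

The inverse branches of $T_k$ are $g_k\colon[0,1]\to[0,1/2]$ and $r(x)=(x+1)/2$. Its transfer operator is
\[
    L_k=P_k+R,\qquad P_kf=(f\circ g_k)\,g_k',\qquad Rf=\tfrac12 f\circ r .
\]
For times $0\le j\le n$ let
\[
    L_{j,n}=L_n\cdots L_{j+1},\quad P_{j,n}=P_n\cdots P_{j+1},\quad
    g_{j,n}=g_{j+1}\circ\dots\circ g_n,\quad x_{j,n}=g_{j,n}(1).
\]
Thus $L_{0,n}$ is the transfer operator of $T_{1,n}$, and $x_n=x_{0,n}$. Let $h_n=L_{0,n}1$.

Write $g=g_k$, $\gamma=\gamma_k$, $e=\el g$ and $t=(2g(x))^\gamma\in[0,1]$. By direct computation,
\begin{equation}\label{eq:g}
\begin{gathered}
    \frac{x}{g(x)}=1+t,\qquad g'=\frac1{1+(1+\gamma)t},\qquad e=\frac{1+t}{1+(1+\gamma)t}=1-\gamma tg',\\
    \el g'=-(1+\gamma)e(1-e),\qquad \el(P_kf)=e\,(\el f)\circ g-(1+\gamma)e(1-e).
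\end{gathered}
\end{equation}
So $g$ is concave, $x/2\le g(x)\le x$ and $(2+\gamma)^{-1}\le g'\le g'(0)=1$. The function $e$ is decreasing,
with $(1+\gamma)^{-1}\le e\le1$. It follows that $g_{j,n}$ is concave, $\el g_{j,n}$ is decreasing, and
\[
    x_{j,n+1}=g_{j,n}(1/2)\ge x_{j,n}/2,\qquad x_n\le x_{j,n}\le2^jx_n .
\]

Let $A=1+\gamma^*$ and $\eta=2^{-A}$. Let $\cD$ be the cone of bounded nonnegative decreasing functions on $[0,1]$,
continuous at $0$, and let
\[
    \cC=\{f\in\cD:x^Af\text{ is increasing}\},\qquad
    \cR=\{f\in\cD:(1+x)^Af\text{ is increasing}\}.
\]
Both $P_k$ and $R$ preserve $\cD$. Clearly $R\,\cC\subset\cR\subset\cC$, and $P_k\cC\subset\cC$ by~\eqref{eq:g}.
Every $v\in\cR$ satisfies
\begin{equation}\label{eq:R}
    v(1)\ge\eta\,v(0)\qquad\text{and}\qquad v(0)-v(z)\le Az\,v(0).
\end{equation}

Let $s=\min\{1,\log_2(1+\gamma_*/2)\}$.

\begin{prop}\label{prop:lengths}
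    Suppose that $\gamma_k\ge\gamma_*$ for all $k$. Then $x_n\asymp\xi_n$, and for $z\in(0,1]$,
    \begin{equation}\label{eq:age}
        \el g_{j,n}(z)\le\bigl(g_{j,n}(z)/z\bigr)^s,\qquad g_{j,n}(z)^{-s}\le x_{j,n}^{-s}+z^{-s}.
    \end{equation}
\end{prop}

\begin{proof}
    The inequality $(1+t)^{1+s}\le1+(1+\gamma_k)t$ holds at $t=0$ and $t=1$, hence on $[0,1]$ by convexity.
    It says that $\el g_k(z)\le(g_k(z)/z)^s$, and the chain rule gives the first part of~\eqref{eq:age}.
    That part means that $g_{j,n}(z)^{-s}-z^{-s}$ is increasing. Comparing with $z=1$ gives the second part.

    By~\eqref{eq:g},
    \[
        z/g_{0,n}(z)=\prod_{k=1}^n\bigl(1+(2g_{k-1,n}(z))^{\gamma_k}\bigr),\qquad
        g_{0,n}(z)\le g_{k-1,n}(z)\le z .
    \]
    For $z=\xi_n/2$ the product is at most $\exp(1)$, so $x_n\ge g_{0,n}(z)\ge\xi_n/6$.
    For $z=x_n$ we have $g_{0,n}(z)\ge2^{-1/s}x_n$ by~\eqref{eq:age}, so
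    $\sum_{k\le n}(2^{-1/s}x_n)^{\gamma_k}\le2^{1/s}$. Since $\gamma_k\ge\gamma_*$, this yields
    $\sum_{k\le n}(cx_n)^{\gamma_k}\le1$, that is, $cx_n\le\xi_n$.
\end{proof}

For a general sequence, define $y_{j,n}$ in the same way as $x_{j,n}$, but from the parameters
$\max\{\gamma_k,\gamma_*\}$. Since $g_k(x)$ increases with $\gamma_k$, Proposition~\ref{prop:lengths} gives,
for $j\le k\le n$,
\begin{equation}\label{eq:y}
    x_{j,n}\le y_{j,n},\qquad y_{j,n}^{-s}\le y_{j,k}^{-s}+y_{k,n}^{-s},\qquad
    y_{0,n}\asymp\tilde\xi_n,\qquad x_n\le Cn^{-1/\gamma^*}.
\end{equation}

\subsection{Memory loss}

A function $f$ of bounded variation satisfies $\bar f=-\int(1_{[0,a]}-a)\,df(a)$ almost everywhere. Therefore
\[
    D_{j,n}:=\sup_{\Var f\le1}\|L_{j,n}\bar f\|_1=\sup_{0<a<1}\|L_{j,n}(1_{[0,a]}-a)\|_1\le1,
\]
and $D_n=D_{0,n}$. Let $|f|_\alpha$ be the H\"older seminorm with exponent $\alpha\in(0,1]$.

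\begin{thm}\label{thm:BV}
    For every sequence in $(0,\gamma^*]$:
    \begin{enumerate}[label=(\alph*)]
        \item $D_{j,n}\le Cy_{j,n}$,
        \item $\|L_{j,n}\bar f\|_1\le C_\alpha|f|_\alpha\,y_{j,n}$, where $C_\alpha$ depends only on
        $\gamma_*$, $\gamma^*$ and $\alpha$.
    \end{enumerate}
\end{thm}

Lipschitz functions can do better. Given $n$, let $\pi_0,\ldots,\pi_n$ solve the triangular system
\begin{equation}\label{eq:pi}
    \sum_{j=k}^nx_{k,j}\pi_j=1\quad(0\le k\le n),\qquad\text{and let}\qquad U_n=\sum_{j=0}^n\pi_jx_j^2 .
\end{equation}
Then $\pi_n=1$ and $\pi_k=\sum_{j>k}(x_{k+1,j}-x_{k,j})\pi_j\ge0$ for $k<n$.
The equation with $k=0$ shows that $x_n\le U_n\le1$. Let $S_p(n)=\sum_{j=0}^nx_j^p$.

\begin{thm}\label{thm:Lip}
    For every sequence in $[\gamma_*,\gamma^*]$:
    \begin{enumerate}[label=(\alph*)]
        \item $\|L_{0,n}\bar f\|_1\le C\Lip(f)\,x_nU_n$.
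        \item If $\sum_nx_n<\infty$, then some $f\in C^\infty[0,1]$ satisfies $\|L_{0,n}\bar f\|_1\ge x_n$ for all $n$.
        \item If the sequence is constant, then $U_n\le S_2(n)/S_1(n)$, and some $f\in C^\infty[0,1]$ satisfies
        $\|L_{0,n}\bar f\|_1\ge x_nS_2(n)/S_1(n)$ for all $n$.
    \end{enumerate}
\end{thm}

Theorems~\ref{thm:BV} and~\ref{thm:Lip} are proved in Sections~\ref{sec:BV} and~\ref{sec:Lip}.

\subsection{Proof of Theorems~\ref{thm:exact}, \ref{thm:upper} and~\ref{thm:smooth}}

The function $1_{[0,x_n/2]}-1_{(x_n/2,x_n]}$ has mean zero, variation $3$ and $L^1$ norm $x_n$.
Since $T_{1,n}$ is injective on its support, $D_n\ge x_n/3$.
Theorem~\ref{thm:exact}(a) now follows from Theorem~\ref{thm:BV}(a) and Proposition~\ref{prop:lengths}.
Parts~(b) and~(c) are proved in Section~\ref{sec:small}.

For Theorem~\ref{thm:upper} we compare each measure with Lebesgue measure. For $\mu$ and $\mu'$ we use
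Theorem~\ref{thm:BV} and~\eqref{eq:y}. If $\omega$ is the density of $\nu$, then
\[
    \|L_{0,n}\bar\omega\|_1\le\int\min\{2a,D_n\}\,|d\omega(a)|\le2\int_0^{D_n}\omega=O(D_n^{1-\theta}).
\]
Theorem~\ref{thm:smooth} follows from Theorem~\ref{thm:Lip} and $x_n\asymp\xi_n$.
For the lower bounds take the densities $1$ and $1+\eps\bar f$ with a small $\eps>0$.

\section{Proof of Theorem~\ref{thm:BV}}\label{sec:BV}

The proof of part~(a) has three steps.
\begin{enumerate}
    \item \emph{Cancellation at the optimal rate, Lemma~\ref{lem:key}.} Mass which has been near zero for longer
    leaves more slowly. So a decreasing density can be cancelled against a constant one as soon as it
    leaves $[0,1/2]$. The price is a sequence of errors of bounded variation.
    \item \emph{Rough coupling, Lemma~\ref{lem:rough}.} After a fixed time so little mass remains that these errors
    are small in total.
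    \item \emph{Renewal inequality, Lemma~\ref{lem:renewal}.} The errors are treated as new initial data.
\end{enumerate}
The first two lemmas are stated from time $0$. By shifting the sequence they apply from any time.

\begin{lem}\label{lem:key}
    Let $\omega\in\cD$ and $W(x)=\int_0^x\omega$. There are numbers $\eps_k\ge0$ such that for all $n,m\ge0$,
    \[
        \|L_{0,n}\bar\omega\|_1\le2W(x_n)+\sum_{k=1}^n\eps_kD_{k,n},\qquad
        \sum_{k>m}\eps_k\le C\int_0^{x_m}\frac{W(x)}x\,dx .
    \]
\end{lem}

\begin{proof}
    Assume that $W(1)>0$. Let $\omega_n=P_{0,n}\omega$. Its primitive is $W_n=W\circ g_{0,n}$. Let
    \[
        p_n=\int R\omega_{n-1}=W(x_{n-1})-W(x_n),\qquad z_k=\max\{z\le1:\el g_{0,k}(z)\ge\eta\}.
    \]
    We construct $v_k\in\cR$, constant on $[0,z_k]$, so that for all $n$,
    \begin{equation}\label{eq:mass}
        \rho_n=\sum_{k=0}^nP_{k,n}v_k\qquad\text{satisfies}\qquad\int\rho_n=W(x_n).
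    \end{equation}
    Write $V_k(x)=\int_0^xv_k$. Let $v_0=W(1)$, and suppose that $v_0,\ldots,v_{n-1}$ are constructed.

    If $v_k\ne0$, then $\el V_k=1$ on $(0,z_k]$, and $\el V_k\ge\eta$ everywhere by~\eqref{eq:R}.
    So $\el V_k\ge\el g_{0,k}$, and $V_k/g_{0,k}$ is increasing. Since $x/W(x)$ is increasing, so is $V_k/W_k$. Hence
    \[
        \frac1{W_{n-1}(x)}\int_0^x\rho_{n-1}=\sum_{k<n}\frac{V_k}{W_k}\bigl(g_{k,n-1}(x)\bigr)
    \]
    is increasing. It equals $1$ at $x=1$, so it is at most $1$ at $x=1/2$. This means that
    \[
        m_n:=W(x_n)-\int P_n\rho_{n-1}=\int R\rho_{n-1}-p_n\ge0 .
    \]
    Let $u\in\cR$ be $R\rho_{n-1}$ normalized to have integral $1$. Let $u^\flat\in\cR$ be $\min\{u,u(z_n)\}$,
    normalized in the same way. Then $v_n=m_nu^\flat$ satisfies~\eqref{eq:mass}, and the construction is complete.

    Since $R\rho_{n-1}=(m_n+p_n)u$, we have
    \[
        L_n(\omega_{n-1}-\rho_{n-1})=\omega_n-\rho_n+\Delta_n,\qquad
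        \Delta_n=R\omega_{n-1}-p_nu+m_n(u^\flat-u),
    \]
    and $\int\Delta_n=0$. Thus $L_{0,n}\bar\omega=\omega_n-\rho_n+\sum_{k=1}^nL_{k,n}\Delta_k$.
    This proves the first claim with $\eps_k=\Var\Delta_k$.

    By~\eqref{eq:R}, $\eta\le u\le1/\eta$ and $u(0)-u(z_n)\le Cz_n$. So the normalizing factor of $u^\flat$ is
    $1+O(z_n)$, and $\Var(u^\flat-u)\le Cz_n$. Also $1/2-g_n(1/2)\ge c$, so
    \[
        \Var R\omega_{n-1}\le\omega_{n-1}(1/2)\le C\int_{g_n(1/2)}^{1/2}\omega_{n-1}=Cp_{n+1}.
    \]
    Altogether $\eps_k\le C(p_k+p_{k+1}+m_kz_k)$, and $\sum_{k>m}p_k\le W(x_m)$.

    To sum $m_kz_k$, let $b_i=2^{-\eta i}x_m$ and $J_i=\{k>m:b_{i+1}<x_k\le b_i\}$ for $i\ge0$.
    These sets are finite. Suppose that $k\in J_i$ and $n=\max J_i$. By the definition of $z_k$,
    \[
        g_{0,k}(z_k/2)\le2^{-\eta}g_{0,k}(z_k)\le2^{-\eta}x_k<x_n=g_{0,k}(x_{k,n}).
    \]
    So $x_{k,n}\ge z_k/2$, and $V_k(x_{k,n})\ge m_kz_k/2$ by concavity. By~\eqref{eq:mass},
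    \[
        \sum_{k\in J_i}m_kz_k\le2\sum_{k\le n}V_k(x_{k,n})=2W(x_n)\le2W(b_i).
    \]
    Finally, $W(b_i)\le C\int_{b_{i+1}}^{b_i}W(x)\,dx/x$ because $W(x)/x$ is decreasing.
    Summing over $i$ gives the second claim.
\end{proof}

\begin{lem}\label{lem:rough}
    For all $a\in(0,1)$ and $N\ge C$ we can write $L_{0,N}(1_{[0,a]}-a)=\omega^+-\omega^-$, where
    $\omega^\pm\in\cD$, $\omega^\pm\le N+1$ and $\int\omega^+=\int\omega^-\le CN^{-c}$.
\end{lem}

\begin{proof}
    Let $\cC_n$ be the convex cone of those $\rho\in\cC$ for which $g_{0,n}(x)^{-\eta/2}\int_0^x\rho$ is increasing.
    Then $P_n\cC_{n-1}\subset\cC_n$. If $w\in\cC$ and $w(1)\ge\eta w(0)/2>0$, then the primitive of $w$ has
    elasticity at least $\eta/2$, so $w$ lies in every $\cC_n$. This applies to $w=v-\kappa$ when $v\in\cR$ and
    $0\le\kappa\le v(1)/2$, because then $-xw'\le Av/2\le Aw$.

    Suppose that $\rho^\pm_{n-1}\in\cC_{n-1}$ have the same integral $M_{n-1}$. Let
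    \[
        \kappa=\tfrac12\min_\pm(R\rho_{n-1}^\pm)(1),\qquad\rho_n^\pm=L_n\rho_{n-1}^\pm-\kappa .
    \]
    By the above, $\rho^\pm_n\in\cC_n$. By~\eqref{eq:R} and the definition of $\cC_{n-1}$,
    \[
        (R\rho^\pm_{n-1})(1)\ge\eta\int_{1/2}^1\rho^\pm_{n-1}\ge\eta\bigl(1-(x_n/x_{n-1})^{\eta/2}\bigr)M_{n-1}.
    \]
    Since $1/2\le x_n/x_{n-1}\le1$, the new integral satisfies $M_n\le(x_n/x_{n-1})^cM_{n-1}$.

    Let $m$ be the first time with $x_m\le N^{-1/(2\gamma^*)}$. Then $x_m\ge N^{-1/(2\gamma^*)}/2$.
    By~\eqref{eq:y}, for large $N$ we have $m\le N$ and $x_N/x_m\le CN^{-1/(2\gamma^*)}$.

    Each branch domain $J$ of $T_{1,m}$ has length at most $x_m$, because $|g_k(I)|$ and $|r(I)|$ are at most
    $g_k(|I|)$ for every interval $I$. Also $L_{0,m}1_J\in\cC_m$, since this function is obtained from $1$ by applying
    $P_k$ or $R$ at each step. The interval $[0,a]$ consists of whole branch domains and an initial segment of one more.
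    Hence $L_{0,m}1_{[0,a]}=\rho+\psi$ with $\rho\in\cC_m$, $\psi\in\cD$ and $b=\int\psi\le x_m$.

    Run the recursion from $\rho^+_m=\rho$ and $\rho^-_m=(a-b)h_m$, and let
    \[
        \omega^+=\rho_N^++L_{m,N}\psi,\qquad\omega^-=\rho_N^-+bh_N .
    \]
    These lie in $\cD$, have the required difference, and their common integral is at most
    $(x_N/x_m)^c+x_m$. Both are bounded by $h_N$. It remains to note that
    $h_n(0)=h_{n-1}(0)+h_{n-1}(1/2)/2\le h_{n-1}(0)+1$.
\end{proof}

\begin{lem}\label{lem:renewal}
    Let $0<\lambda<1$, $B\ge1$ and $H_0,\ldots,H_n\in[0,B]$. Suppose that for each $j$,
    \[
        H_j\le By_{j,n}+\sup\sum_{j<k\le n}\eps_kH_k,
    \]
    where the supremum is over $\eps_k\ge0$ with $\sum_{k\ge m}\eps_k\le\min\{\lambda,By_{j,m}\}$ for $j<m\le n$.
    Then $H_j\le C'y_{j,n}$, where $C'$ depends only on $\lambda$, $B$ and $s$.
\end{lem}

\begin{proof}
    Choose $\Lambda>1$ with $\lambda'=\lambda(1-\Lambda^{-s})^{-1/s}<1$. Let $M=\max_jH_j/y_{j,n}$, and take $j$
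    where the maximum is attained. If $y_{j,k}\ge\Lambda y_{j,n}$, then
    $y_{k,n}\le(1-\Lambda^{-s})^{-1/s}y_{j,n}$ by~\eqref{eq:y}. Such $k$ contribute at most $\lambda'My_{j,n}$ to the sum.
    The other $k$ form a final segment, of total weight at most $B\Lambda y_{j,n}$.
    Hence $M\le B+\lambda'M+B^2\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BV}(a)]
    Take $\omega^\pm$ from Lemma~\ref{lem:rough}. Their primitives are at most
    $\Omega(x)=\min\{(N+1)x,CN^{-c}\}$. Apply Lemma~\ref{lem:key} to each of them from time $N$. For $n,m\ge N$ we get
    \[
        \|L_{0,n}(1_{[0,a]}-a)\|_1\le4(N+1)x_{N,n}+\sum_{N<k\le n}\eps_kD_{k,n},
    \]
    where
    \[
        \sum_{k>m}\eps_k\le C\int_0^{x_{N,m}}\frac{\Omega(x)}x\,dx\le C\min\{N^{-c}\log N,\;Nx_{N,m}\}.
    \]
    Fix $N$, independently of the sequence, so that $\sum_k\eps_k\le1/2$.
    Recall that $x_{N,m}\le2^Nx_m\le2^{N+1}x_{m+1}$ for $m\ge N$, and $x_m\ge2^{-N}$ for $m\le N$.
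    So for every $n$, the numbers $H_j=D_{j,n}$ satisfy the hypothesis of Lemma~\ref{lem:renewal} at $j=0$,
    with $\lambda=1/2$ and $B=C$. By shifting the sequence they satisfy it at every $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BV}(b)]
    Here constants may depend on $\alpha$. Write $h_k=\sum_{i\le k}P_{i,k}w_i$ with $w_0=1$ and
    $w_i=Rh_{i-1}\in\cR$. Then $1=\sum_i\int_0^{x_{i,k}}w_i\ge\eta x_k\sum_iw_i(0)=\eta x_kh_k(0)$, so
    \begin{equation}\label{eq:h}
        \Var h_k\le C/x_k .
    \end{equation}

    Call a pair $(v,u)$ admissible if $v\in\cR$, $\int v=1$, $u(0)=0$ and $|u|_\alpha\le1$. Fix $n\ge1$, and let
    $H_j\le2$ be the supremum of $\|L_{j,n}\overline{vu}\|_1$ over admissible pairs.
    It is enough to verify the hypothesis of Lemma~\ref{lem:renewal}, and as before we do so at $j=0$.

    The map $\phi_k=g_{0,k-1}\circ r$ sends $(0,1]$ onto $I_k=(x_k,x_{k-1}]$, and $\phi_k'\le1/2$.
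    Let $p_k=\int_{I_k}v$ and $a_k=\int_{I_k}vu$, so that $|a_k|\le C|I_k|x_{k-1}^\alpha$.
    Define an admissible pair $(v_k,u_k)$ by $p_kv_k=RP_{0,k-1}v$ and $u\circ\phi_k=u(x_k)+2^{-\alpha}u_k$. Then
    \[
        L_{0,k}\,\overline{vu1_{I_k}}=2^{-\alpha}p_k\,\overline{v_ku_k}+\Delta_k,\qquad
        \Delta_k=p_ku(x_k)\bar v_k-a_k\bar h_k .
    \]
    By~\eqref{eq:h}, $\sum_k\Var\Delta_k\le C\sum_k|I_k|x_{k-1}^{\alpha-1}\le C\int x^{\alpha-1}\,dx\le C$.

    Let $m<n$ be the number of $k\ge1$ with $y_{0,k}\ge2y_{0,n}$. By~\eqref{eq:y}, $y_{k,n}\le Cy_{0,n}$ for $k\le m$.
    Also $x_m\le2y_{0,m+1}\le4y_{0,n}$. Split $[0,1]$ into $[0,x_m]$ and $I_1,\ldots,I_m$, and apply part~(a) to
    the functions $\Delta_k$. This gives
    \[
        \|L_{0,n}\overline{vu}\|_1\le Cy_{0,n}+2^{-\alpha}\sum_{k\le m}p_kH_k .
    \]
    Since $\sum_{k\ge i}p_k\le\min\{1,Cx_i\}$, Lemma~\ref{lem:renewal} applies with $\lambda=2^{-\alpha}$.
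\end{proof}

\section{Proof of Theorem~\ref{thm:Lip}}\label{sec:Lip}

In this section $\gamma_k\in[\gamma_*,\gamma^*]$. We find a cone of mean zero functions whose images are
negative and increasing on $Y=[1/2,1]$ at all times. For these the cancellation involves no errors.

\subsection{An invariant cone}

Let $K\ge1$ be large. Let $\beta(x)=(1+Kx)^{-s}$, and define $W\in C^\infty[0,1]$ by $\el W=\beta$ and $W'(0)=1$.
Since $s(1-z)\le1-z^s\le1-z$ on $[0,1]$,
\begin{equation}\label{eq:W}
    1-\beta(x)\ge\frac{sKx}{1+Kx}\ge\frac{sx}2,\qquad\frac x{1+Kx}\le W(x)\le x\beta(x).
\end{equation}
So given $\eps>0$, for all large $K$,
\begin{equation}\label{eq:eps}
    \beta\le\eps\ \text{ on }Y,\qquad x\beta\le\eps(1-\beta)\ \text{ on }[0,1].
\end{equation}
Let $W_n=W\circ g_{0,n}$ and $E_n=\el W_n$, so that $E_n=e\,E_{n-1}\circ g_n$ with $e=\el g_n$. We claim that
\begin{equation}\label{eq:E}
    E_n\le\beta,\qquad E_n\le(W_n/x)^s,\qquad 0\le-\el E_n\le A(1-E_n).
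\end{equation}
For $n=0$ these follow from~\eqref{eq:W}. The first two pass from $n-1$ to $n$ because $e\le(g_n/x)^s$,
and hence also
\begin{equation}\label{eq:beta}
    e\,\beta\circ g_n\le(x/g_n+Kx)^{-s}\le\beta .
\end{equation}
The third passes because $-\el e=(1-e)((1+\gamma_n)e-1)$ lies between $0$ and $A(1-e)$.

Let $f$ be Lipschitz with mean zero. Let $f_n=L_{0,n}f$ and $v_n=-Rf_{n-1}$, and let $F_n$, $V_n$ be their primitives
vanishing at $0$. Define
\[
    q_n=-W_n\,(F_n/W_n)'=F_nE_n/x-f_n .
\]
Since $F_n(1)=0$ and $F_n=F_{n-1}\circ g_n-V_n$,
\begin{equation}\label{eq:q}
    F_n(x)=W_n(x)\int_x^1\frac{q_n}{W_n},\qquad q_n=P_nq_{n-1}+\sigma_n,\qquad\sigma_n=v_n-V_nE_n/x .
\end{equation}
Given $B\ge2$ and $0<\delta\le1/4$, let $\cQ$ be the cone of positive locally Lipschitz functions on $(0,1]$ with
\[
    -A\le\el q\le B\beta\ \text{ on }(0,1],\qquad\el q\le-\delta\ \text{ on }Y .
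\]

\begin{lem}\label{lem:cone}
    There are $B$, $\delta$ and $K_0$, depending only on $\gamma_*$ and $\gamma^*$, such that for $K\ge K_0$
    the following holds. If $q_{n-1}\in\cQ$, then $q_n\in\cQ$, and
    \begin{equation}\label{eq:v}
        v_n>0,\qquad0\le-\frac{v_n'}{v_n}\le\frac{4A}{3(1+x)},\qquad\tfrac12(1-E_n)v_n\le\sigma_n\le(1-E_n)v_n .
    \end{equation}
\end{lem}

\begin{proof}
    We choose $B$ first, then $\delta$, and then $\eps\le1/4$ in~\eqref{eq:eps}. Write $q=q_{n-1}$.

    \emph{The function $v_n$.} By~\eqref{eq:q}, $-f_{n-1}=q-J$, where $J(x)=W_{n-1}'(x)\int_x^1q/W_{n-1}$.
    On $Y$ the ratio $q/W_{n-1}$ is decreasing, so $0\le J\le E_{n-1}q\le\eps q$ there. Next,
    \[
        xJ'=J\el W_{n-1}'-E_{n-1}q,\qquad\el W_{n-1}'=\el E_{n-1}+E_{n-1}-1\in[-A-1,0].
    \]
    So $0\le-xJ'\le(A+2)\eps q$ on $Y$. If $(A+2)\eps\le\delta$, then on $Y$ the function $q-J$ is positive with
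    elasticity in $[-4A/3,0]$. This proves the first two parts of~\eqref{eq:v}. In particular $-2A/3\le\el v_n\le0$.

    \emph{The function $\sigma_n$.} Write $E=E_n$ and $\sigma_n=v_n(1-Ew)$ with $w=V_n/(xv_n)$.
    From the bounds on $v_n$ and the identity $xw'=1-w-w\el v_n$ we get
    \[
        0\le w-1\le C_1x,\qquad|xw'|\le C_1x,
    \]
    where $C_1$ depends only on $A$. By~\eqref{eq:W}, \eqref{eq:eps} and~\eqref{eq:E}, we have $xE\le\eps(1-E)$ and
    $x\le2(1-E)/s$. So for small $\eps$, $(1-E)/2\le1-Ew\le1-E$, which completes~\eqref{eq:v}.
    Further, $x(1-Ew)'=-wE\el E-Exw'$, so by~\eqref{eq:E},
    \[
        -2C_1\eps\le\el(1-Ew)\le BE,\qquad\text{where}\quad B:=2(1+C_1)A+4C_1/s .
    \]
    Hence $-A\le\el\sigma_n\le B\beta$ for small $\eps$.

    \emph{The function $q_n$.} By~\eqref{eq:g} and~\eqref{eq:beta},
    \[
        -A\le\el(P_nq)\le B\beta-(1-e).
    \]
    Thus $-A\le\el q_n\le B\beta$. On $Y$ we have $g_n\ge1/4$, so $1-e\ge c_0$ by~\eqref{eq:g}, and
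    \[
        P_nq\ge\frac{2^{-B}q(1/2)}{2+\gamma^*},\qquad\sigma_n\le v_n\le\frac{q(1/2)}2 .
    \]
    So $P_nq\ge c_1q_n$ on $Y$. Here $c_0,c_1\in(0,1)$ depend only on $\gamma_*$ and $\gamma^*$.
    Therefore $\el q_n\le B\eps-c_0c_1$ on $Y$. Take $\delta=c_0c_1/4$ and $\eps\le\delta/B$.
\end{proof}

From now on constants may depend on $K$. Let $q_*(x)=x/(1+Kx)^2$, and let $f_*$ be the derivative of
$W(x)\int_x^1q_*/W$. Then $f_*\in C^\infty[0,1]$ has mean zero, $f_*(0)>0$, and for $f=f_*$ we have $q_0=q_*$.
Since $\el q_*=-1+2/(1+Kx)$, the function $q_*$ satisfies the inequalities defining $\cQ$ with a uniform margin.

Suppose that $q_0\in\cQ$, and let $u_k=v_k(0)$. We record the consequences of Lemma~\ref{lem:cone}.
By~\eqref{eq:q} and~\eqref{eq:v},
\begin{equation}\label{eq:u}
\begin{gathered}
    f_n(0)=f(0)-\sum_{k=1}^nu_k=\int\frac{q_n}{W_n}\ge0,\qquad0\le F_0\le f(0)W,\\
    u_k\max\{4^{-A},1-2Ax\}\le v_k(x)\le u_k .
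\end{gathered}
\end{equation}
Since $f_n$ has mean zero,
\begin{equation}\label{eq:balance}
    f_n=P_{0,n}f-\sum_{k=1}^nP_{k,n}v_k\qquad\text{gives}\qquad\sum_{k=1}^nV_k(x_{k,n})=F_0(x_n).
\end{equation}

\subsection{Upper bounds}

Suppose first that $q_0\in\cQ$ and $\Lip(f)\le1$. By~\eqref{eq:u} and~\eqref{eq:balance},
$\sum_ku_kx_{k,n}\le Cx_n$. Using $g_{k,n}'\ge g_{0,n}'$, we obtain
\[
    f_n\le g_{0,n}'\Bigl(f(0)+x_n-\sum_{k=1}^nu_k(1-2Ax_{k,n})\Bigr)\le g_{0,n}'\,\bigl(f_n(0)+Cx_n\bigr).
\]
Hence $\|f_n\|_1\le2x_n(f_n(0)+Cx_n)$. Next, for $0\le j\le n$,
\[
    \sum_{k=1}^ju_kx_{k,j}\ge F_0(x_j)\ge f(0)x_j-x_j^2 .
\]
Multiply by $\pi_j$ and sum over $j$. By~\eqref{eq:pi} we get $\sum_{k=1}^nu_k\ge f(0)-U_n$, that is,
\begin{equation}\label{eq:f0}
    f_n(0)\le U_n .
\end{equation}
Since $x_n\le U_n$, it follows that $\|f_n\|_1\le Cx_nU_n$.

Now let $f$ be any mean zero function with $\Lip(f)\le1$. Its $q_0=\beta F_0/x-f$ is Lipschitz and vanishes at $0$, so
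$|q_0|+|xq_0'|\le Cx\le Cq_*$. Thus $q_*+cq_0\in\cQ$ for small $c$.
Applying the above to multiples of $f_*$ and $f_*+cf$, with $K=K_0$, proves Theorem~\ref{thm:Lip}(a).

For a constant sequence, $x_{k,j}=x_{j-k}$ and $\pi_j=a_{n-j}$, where $\sum_{i=0}^na_ix_{n-i}=1$ for all $n$.
We recall Kaluza's argument~\cite{K28} that $a_i$ is decreasing. The differences $d_i=a_{i-1}-a_i$ satisfy
$\sum_{i=1}^nd_ix_{n-i}=x_n$ for $n\ge1$. So $d_1=x_1$ and
\[
    d_{n+1}=\sum_{i=1}^nd_ix_{n-i}\Bigl(\frac{x_{n+1}}{x_n}-\frac{x_{n+1-i}}{x_{n-i}}\Bigr).
\]
The ratio $x_{j+1}/x_j=g_1(x_j)/x_j$ increases with $j$, so $d_i\ge0$ by induction.
Thus $\pi_j$ increases while $x_j$ decreases. Chebyshev's sum inequality with weights $x_j$ gives
$S_1(n)U_n\le S_2(n)$, which is the first claim of Theorem~\ref{thm:Lip}(c).

\subsection{Lower bounds}

Take $f=f_*$. Since $f$ can be rescaled, it is enough to prove the lower bounds up to a constant factor.

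\begin{lem}\label{lem:lower}
    $\|f_n\|_1\ge c\,x_nf_n(0)$.
\end{lem}

\begin{proof}
    Let $\sigma_0=q_*$, $u_0=1$ and $\chi_k=x/W_k-1$. Then $\chi_k(0)=0$ and $\chi_k'=(1-E_k)/W_k$.
    We have $\sigma_k/W_k\asymp u_k\chi_k'$, by~\eqref{eq:v} for $k\ge1$ and because $q_*\asymp x\asymp1-\beta$ for $k=0$.
    By~\eqref{eq:q}, $q_n/W_n=\sum_{k=0}^nP_{k,n}(\sigma_k/W_k)$. So uniformly in $z\in[0,1)$,
    \[
        \int_z^1\frac{q_n}{W_n}\asymp\sum_{k=0}^nu_k\bigl(\chi_k(x_{k,n})-\chi_k(g_{k,n}(z))\bigr).
    \]
    By~\eqref{eq:E}, $\el\chi_k=(1-E_k)/(1-W_k/x)\ge s$. Take $z=x_n/2$. Then $g_{k,n}(z)\le x_{k,n}/2$, so
    $\chi_k(g_{k,n}(z))\le2^{-s}\chi_k(x_{k,n})$. Comparing with $z=0$, we get $\int_z^1q_n/W_n\ge cf_n(0)$.
    Also $W_n(z)\ge cx_n$ by~\eqref{eq:W} and~\eqref{eq:age}. Hence $\|f_n\|_1\ge F_n(z)\ge cx_nf_n(0)$.
\end{proof}

Suppose that $\sum_nx_n<\infty$. By~\eqref{eq:u} and~\eqref{eq:balance},
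$4^{-A}u_k\le V_k(1)\le f(0)W(x_k)$. By~\eqref{eq:W} and dominated convergence, $\sum_kW(x_k)\to0$ as $K\to\infty$.
So for large $K$ we have $f_n(0)\ge f(0)/2$ for all $n$. With Lemma~\ref{lem:lower} this proves
Theorem~\ref{thm:Lip}(b), and also part~(c) for parameters below $1$.

It remains to consider $\gamma_k=\gamma\ge1$. Then $x_j\asymp(j+1)^{-1/\gamma}$ and $\sum_jx_j=\infty$.
By~\eqref{eq:u} and~\eqref{eq:balance},
\[
    \sum_{k=1}^ju_kx_{j-k}\le f(0)W(x_j)+A\sum_{k=1}^ju_kx_{j-k}^2 .
\]
Sum over $0\le j\le n$. The left hand side becomes $\sum_{i=0}^nx_{n-i}(f(0)-f_i(0))$.
Using $\sum_ku_k\le f(0)$ and~\eqref{eq:W}, we obtain
\[
    \sum_{i=0}^nx_{n-i}f_i(0)\ge f(0)\Bigl(\sum_{j=0}^n\frac{sKx_j^2}{1+Kx_j}-AS_2(n)\Bigr).
\]
We can fix $K$ so that the right hand side is at least $f(0)S_2(n)$ for all large $n$.
Indeed, if $\sum_jx_j^2=\infty$, then $sK>A+1$ suffices. Otherwise we use that
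$\sum_jKx_j^2/(1+Kx_j)\to\infty$ as $K\to\infty$.

We finish by splitting the convolution, as in~\cite[Lemma~4.5]{KW26}. Let $n=Mm$ with $M\ge2$, $m\ge1$.
The numbers $f_i(0)$ decrease. By~\eqref{eq:f0} and $S_1(i)\ge(i+1)x_i$, they satisfy
$f_i(0)\le CS_2(n)(i+1)^{1/\gamma-1}$ for $i\le n$. Separating the terms with $i<m$,
\[
    \sum_{i=0}^nx_{n-i}f_i(0)\le CM^{-1/\gamma}S_2(n)+f_m(0)S_1(n).
\]
Fix $M$ large. Then $f_m(0)\ge cS_2(n)/S_1(n)\ge cM^{-1}S_2(m)/S_1(m)$ for all $m\ge1$.
Lemma~\ref{lem:lower} completes the proof of Theorem~\ref{thm:Lip}.

\section{Parameters accumulating at zero}\label{sec:small}

\subsection{Proof of Theorem~\ref{thm:exact}(b)}

Here $\gamma^*=1$ and $A=2$.

\begin{lem}\label{lem:w}
    The function $w_k=P_kh_{k-1}/h_k$ is decreasing.
\end{lem}

\begin{proof}
    Since $T_k'$ is concave and increasing on $[0,1/2]$, the function $g_k'=1/(T_k'\circ g_k)$ is log-convex.
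    Hence $P_k$, $R$ and their sum preserve the class of decreasing log-convex functions.
    So for $h=h_{k-1}\in\cC$ the function $\ell=-h'/h$ is decreasing, and $0\le\ell(x)\le2/x$.
    In the notation of~\eqref{eq:g}, $1/2-g'\le\gamma tg'/2=(1-e)/2$. Using $g(x)\le x\le r(x)$,
    \[
        \Bigl(\log\frac{P_kh}{Rh}\Bigr)'=\frac{\ell\circ r}2-(\ell\circ g)\,g'+\frac{g''}{g'}
        \le(\ell\circ r)\Bigl(\frac12-g'\Bigr)+\frac{g''}{g'}
        \le\frac{1-e}x\bigl(1-(1+\gamma)e\bigr)\le0 .\qedhere
    \]
\end{proof}

Let $f=1_{[0,a]}-a$ and $\phi_k=L_{0,k}f/h_k$. Then
$\phi_k=w_k\,\phi_{k-1}\circ g_k+(1-w_k)\,\phi_{k-1}\circ r$.
By Lemma~\ref{lem:w} and induction, $\phi_k$ is decreasing. Since $\int\phi_kh_k=0$, we have $\phi_k(1)\le0$. Let
\[
    \Lambda_k(x)=\int_0^x\bigl(\phi_k-\phi_k(1)\bigr)h_k .
\]
We claim that $\Lambda_k(x)\le\Lambda_{k-1}(g_k(x))$ for $x\le1/6$.
Write $h=h_{k-1}$, $w=w_k(1)$, $\gamma=\gamma_k$ and $d=\phi_{k-1}(1/2)-\phi_{k-1}(1)\ge0$.
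Then $\phi_k(1)=\phi_{k-1}(1)+wd$, and $\phi_{k-1}-\phi_{k-1}(1)\le d$ on $[1/2,1]$. Therefore
\[
    \Lambda_k(x)\le\Lambda_{k-1}(g_k(x))+d\Bigl[(1-w)\int_0^xRh-w\int_0^xP_kh\Bigr].
\]
Since $h$ is decreasing,
\[
    \frac w{1-w}\ge\frac2{2+\gamma},\qquad\int_0^xRh\le\frac{xh(1/2)}2,\qquad\int_0^xP_kh\ge\frac{xh(1/2)}{1+t}.
\]
So the bracket is nonpositive if $t\le(2-\gamma)/(2+\gamma)$. For $x\le1/6$ we have $t\le3^{-\gamma}$, and
$\log\frac{2+\gamma}{2-\gamma}\le\gamma\log3$ for $\gamma\in[0,1]$ by convexity. The claim follows.

Let $F(x)=\int_0^x\phi_nh_n$. For $x\le1/6$ we get $F(x)\le\Lambda_n(x)\le\Lambda_0(x_n)\le x_n$.
The ratio $F(x)/\int_0^xh_n$ is decreasing and $\int_0^{1/6}h_n\ge1/6$, so $F\le6x_n$ everywhere.
As $\phi_n$ is decreasing, $\|L_{0,n}f\|_1=2\max F\le12x_n$.

\subsection{Proof of Theorem~\ref{thm:exact}(c)}

A map with a large parameter throws much of the mass near $1/2$ very close to zero.
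We show that this amplifies $f(x)=1/2-x$, and then use the doubling map to restore the shape of $f$.

Let $L$ and $g$ correspond to $\gamma=\gamma^*$, and let $f_k=L^kf$. Then $f_1=(1/2-g)g'-x/4$.
Since $g(0.45)\to0.45$ as $\gamma\to\infty$, for large $\gamma$ we have $f_1\le-1/20$ on $[0.45,1]$.
Let $b_j=g^j(1/2)$, and let $m$ be the first index with $b_m<0.45$. For $0\le j<m$,
\[
    f_{j+1}\le-(g^j)'/20\quad\text{on }[b_{m-1-j},1].
\]
This follows by induction, because from $f_1$ on the right branch contributes a nonpositive term.
By concavity, $(g^j)'(1/2)\ge g'(1/2)(b_{j-1}-b_j)/(b_0-b_1)$ for $j\ge1$. Hence
\[
    f_{m+1}(0)=\frac12+\frac12\sum_{k=1}^mf_k(1/2)\le\frac12-\frac{g'(1/2)}{40}\cdot\frac{b_0-b_{m-1}}{b_0-b_1}.
\]
The number $t=(2b_1)^\gamma$ solves $t(1+t)^\gamma=1$, so $t\le2\gamma^{-1}\log\gamma$ for $\gamma\ge2$.
Thus $b_0-b_1=O(\gamma^{-1}\log\gamma)$ and $1/g'(1/2)=O(\log\gamma)$, while $b_0-b_{m-1}\ge0.05-(b_0-b_1)$.
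So $f_{m+1}(0)\to-\infty$ as $\gamma\to\infty$. On the other hand, $|f_{m+1}(1)|\le(L^{m+1}1)(1)\le1$.
Hence for all large $\gamma$,
\[
    \kappa:=f_{m+1}(0)-f_{m+1}(1)\le-2 .
\]

Let $L_\circ$ be the transfer operator of the doubling map, which is~\eqref{eq:LSV} with parameter $0$.
Consider the space of absolutely continuous functions $u$ with mean zero, normed by $\|u'\|_1$.
On it $L$ is bounded, and $(2^NL_\circ^Nu)'=L_\circ^Nu'\to u(1)-u(0)$ in $L^1$ as $N\to\infty$.
So the operators $Q_N=2^NL_\circ^NL^{m+1}$ are uniformly bounded, and $Q_Nf\to\kappa f$.
It follows that $Q_N^if\to\kappa^if$ for each $i$.

Take the block of $m+1$ parameters $\gamma$ followed by $N$ zeros, and repeat it $i$ times. At the final time $n$
we have $x_n\le2^{-Ni}$, so $\|L_{0,n}f\|_1/x_n\ge\|Q_N^if\|_1>2^i/8$ for large $N$.
This inequality survives if the zeros are replaced by a small positive number.
Indeed, as the parameter tends to $0$, the inverse branches converge uniformly and the transfer operators converge
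strongly in $L^1$. Since $\Var f=1$, there are finite sequences in $(0,\gamma^*]$ with arbitrarily large $D_n/x_n$.

It remains to join them. If $u$ has mean zero, then $\hat u=2^k(u\circ r^{-k})1_{[1-2^{-k},1]}$ satisfies
$L_{0,k}\hat u=u$ and $\Var\hat u\le2^{k+1}\Var u$. Hence
$D_n/x_n\ge2^{-k-1}D_{k,n}/x_{k,n}$, whatever the first $k$ parameters are.
Concatenating finite sequences whose ratios grow fast enough, we obtain $\limsup_nD_n/x_n=\infty$.

\end{document}
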